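\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\D}{\mathbb D}
\newcommand{\Db}{\overline{\mathbb D}}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\Lin}{\mathcal L}
\newcommand{\Good}{\mathcal G}
\newcommand{\Bad}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1.}\ }

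\title[LIL for inner functions with arbitrary coefficients]{Law of iterated logarithm for inner functions with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kumar and Tripathi recently proved the law of the iterated logarithm (LIL) for linear combinations of the iterates of a non-rotational inner function fixing the origin, under Kolmogorov's condition on the coefficients. We remove this condition and determine the almost sure cluster set for every coefficient sequence outside $\ell^2$. In particular, we obtain a necessary and sufficient condition for the LIL. When the inner function vanishes to order at least four, it reduces to an explicit Lindeberg condition; in general it must depend on the function. We also find the best upper constant valid for all coefficients, and we characterize the coefficients for which the sums have a Brownian approximation at the LIL scale. The main tool is a decoupling inequality for Laplace transforms that holds for every such inner function and for large values of the parameter.
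\end{abstract}

\maketitle

\section{Introduction}

The central limit theorem (CLT) describes the typical size of a sum of independent centered random variables, and the law of the iterated logarithm (LIL) describes its largest fluctuations. If the $n$th partial sum has variance $s_n^2\to\infty$, Kolmogorov's theorem~\cite{Kol} gives the LIL as soon as the $n$th summand is uniformly $o(s_n/\sqrt{\log\log s_n})$. This hypothesis is not necessary. Egorov~\cite{Ego} and Tomkins~\cite{Tom} studied conditions of Lindeberg type in its place. Martikainen and Petrov~\cite{MP} found necessary and sufficient conditions, and Martikainen~\cite{Mar} gave a criterion in terms of exponential moments of the summands.

In analysis, the classical substitute for independence is lacunarity. Weiss~\cite{Wei} proved the LIL for Hadamard lacunary series under Kolmogorov's condition. Invariance principles and functional laws for such series, again under restrictions on the size of the coefficients, can be found in~\cite{PS,Fuk}. The analogy with independence is known to break down at the level of large deviations, where the arithmetic of the frequencies becomes visible~\cite{AGKPR}.

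The iterates of an inner function generalize the lacunary system $(z^{p^n})$. For their linear combinations, Nicolau and Soler i Gibert~\cite{NS1,NS2} proved the CLT and found the sharp condition on the coefficients. Chen, Fu, Lin and Qiu~\cite{CFLQ} introduced a reverse martingale decomposition and obtained a rate of convergence. Kumar and Tripathi~\cite{KT} then used this decomposition to prove the LIL under Kolmogorov's condition. Limit theorems for unweighted sums follow from the spectral theory in~\cite{AN,IU}. In this paper we determine what happens at the LIL scale when no condition is imposed on the size of the coefficients.

\section{Setup and main results}

Let $\D$ be the unit disc, $\T$ its boundary, and $m$ normalized Lebesgue measure on $\T$. We write $\Pp$ and $\E$ for probability and expectation on $(\T,m)$, and $\ip uw=\Ree(\overline uw)$. Throughout, $f$ is an inner function with $f(0)=0$ which is not a rotation, so that $\lambda=f'(0)$ satisfies $|\lambda|<1$. Let $X_n$ be the boundary function of the $n$th iterate of $f$, with $X_0(z)=z$. Fix complex numbers $(b_n)_{n\ge0}$ with $\sum|b_n|^2=\infty$. With $L(x)=\log\max\{e,x\}$, put
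\begin{gather*}
S_N=\sum_{n<N}b_nX_n,\qquad B_N=\sum_{n<N}|b_n|^2,\qquad \sigma_N^2=\E|S_N|^2,\\
\ell_N=L(L(\sigma_N^2)),\qquad a_N=\sigma_N\sqrt{\ell_N}.
\end{gather*}
We say that \emph{the LIL holds} if the set $\Cl\{S_N/a_N\}$ of subsequential limits is almost surely $\Db$. The main theorem of~\cite{KT} is that the LIL holds when
\begin{equation}\label{eq:KT}
\frac{\max_{n<N}|b_n|^2\,L(L(B_N))}{B_N}\longrightarrow0.
\end{equation}

For $k\ge3$, the $k$th \emph{scale} is the finite, possibly empty, set
\[
J_k=\{N:e^k\le B_N<e^{k+1}\}.
\]
Consider the Chernoff bound
\[
\Psi_N(w)=\inf_{\theta\in\C}\int_\T e^{\ip\theta{S_N-a_Nw}}\,dm,
\]
and, with the convention $\sup\emptyset=0$, the deterministic set
\begin{equation}\label{eq:K}
\K=\Bigl\{w\in\C:\ \sum_k\ \sup_{N\in J_k,\ |w'-w|\le\eps}\Psi_N(w')=\infty\ \text{ for all }\eps>0\Bigr\}.
\end{equation}

\begin{theorem}[Cluster set for arbitrary coefficients]\label{thm:main}
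For every $(b_n)\notin\ell^2$, the sequence $(S_N/a_N)$ is almost surely bounded, and
\[
\Cl\{S_N/a_N\}=\K\qquad\text{a.s.}
\]
The set $\K$ is compact and star-shaped about $0$. In particular, the LIL holds if and only if $\K=\Db$.
\end{theorem}

Series tests for cluster points of random walks go back to Kesten~\cite{Kes}, and Theorem~\ref{thm:main} is close in spirit to the criterion of~\cite{Mar} for independent summands. It says that, for iterates of an inner function, the Chernoff bound loses nothing at this scale.

We next make $\K$ explicit. Define the Lindeberg ratio
\[
\Lin_N(\eps)=\frac1{B_N}\sum_{n<N}|b_n|^2\,\mathbf 1\Bigl\{|b_n|^2>\frac{\eps B_N}{L(L(B_N))}\Bigr\},
\]
and the sets of good and exceptional scales
\begin{align*}
\Good(\eps)&=\{k:\Lin_N(\eps)\le\eps\text{ for some }N\in J_k\},\\
\Bad(\eps)&=\{k:\Lin_N(\eps)>\eps\text{ for some }N\in J_k\}.
\end{align*}
We measure a set $E$ of scales by its exponent $\tau(E)=\inf\{s>0:\sum_{k\in E}k^{-s}<\infty\}$. As $\eps$ decreases, $\Good(\eps)$ shrinks and $\Bad(\eps)$ grows, so we may put
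\[
\gamma=\lim_{\eps\downarrow0}\tau(\Good(\eps)),\qquad \delta=\lim_{\eps\downarrow0}\tau(\Bad(\eps)).
\]
These numbers lie in $[0,1]$ and depend only on the moduli $|b_n|$. The function $f$ enters through its subgaussian constant. For a finitely supported sequence $c$, let
\[
S(c)=\sum_nc_nX_n,\qquad \Phi(c)=\log\E e^{\Ree S(c)},\qquad R_f^2=\sup_{c\ne0}\frac{4\Phi(c)}{\E|S(c)|^2}.
\]
We shall see that $1\le R_f<\infty$.

\begin{theorem}[Explicit criteria]\label{thm:explicit}\leavevmode
\begin{enumerate}
\item[(a)] For every $(b_n)\notin\ell^2$,
\[
\sqrt\gamma\;\Db\subseteq\K\subseteq\max\bigl\{\sqrt\gamma,\,R_f\sqrt\delta\bigr\}\,\Db.
\]
In particular, the LIL holds if $\gamma=1$ and $\delta\le R_f^{-2}$.
\item[(b)] If $f'(0)=f''(0)=f'''(0)=0$, then $R_f=1$, and the LIL holds if and only if $\gamma=1$.
\item[(c)] If $0<d<1$ and $1<r<R_f\sqrt d$, there is a sequence $(b_n)$ with $\gamma=1$, $\delta=d$ and $\K\not\subseteq r\Db$. Moreover, $R_f>1$ if $f''(0)\ne0$ or $f(z)=z^3$.
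\end{enumerate}
\end{theorem}

Thus the threshold $R_f^{-2}$ in (a) is optimal, and $R_f$ is the least constant such that $\limsup|S_N|/a_N\le R_f$ a.s.\ for all coefficients. For the lacunary series $\sum b_nz^{p^n}$, the condition $\gamma=1$ characterizes the LIL exactly when $p\ge4$. By (b) and (c), one and the same coefficient sequence can satisfy the LIL for $z^4$ and violate it for $z^2$. Hence, unlike for the CLT, \emph{no condition on the coefficients alone is necessary and sufficient for all $f$}. Outside the class in (b), our necessary and sufficient condition remains the Laplace transform test~\eqref{eq:K}.

For Brownian approximation, on the other hand, there is a criterion that does not involve $f$. Following~\cite{CFLQ,KT}, up to normalization, put
\[
\beta_n=\sqrt{1-|\lambda|^2}\sum_{j\le n}\overline\lambda^{\,n-j}b_j,\qquad v_N^2=\sum_{n<N}|\beta_n|^2.
\]
This is a monotone version of the variance: $v_N\asymp\sigma_N$ always, and $v_N\sim\sigma_N$ when $\max_{n<N}|b_n|^2=o(B_N)$.

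\begin{theorem}[Invariance principle]\label{thm:asip}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\delta=0$.
\item[(ii)] On some extension of $(\T,m)$ there is a complex Brownian motion $W$, normalized by $\E|W(t)|^2=t$, such that $S_N-W(v_N^2)=o(a_N)$ a.s.
\end{enumerate}
\end{theorem}

Invariance principles for real reverse martingale differences, under moment and growth assumptions, were proved by Cuny and Merlev\`ede~\cite{CM}. The following corollary weakens the hypothesis of~\cite[Theorem~2.1]{KT} and strengthens its conclusion.

\begin{corollary}\label{cor:strassen}
Suppose that $\Lin_N(\eps)\to0$ for every $\eps>0$, as is the case under~\eqref{eq:KT}. Then the LIL holds. Moreover, let $n_N(t)=\max\{n\le N:v_n^2\le tv_N^2\}$. Almost surely, the uniform limit points of the paths $t\mapsto S_{n_N(t)}/a_N$ on $[0,1]$ are exactly the absolutely continuous $\varphi:[0,1]\to\C$ with $\varphi(0)=0$ and $\int_0^1|\varphi'|^2\le1$.
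\end{corollary}

For example, take $b_n=1$ except that $b_n^2=n/\sqrt{L(L(n))}$ when $n=2^j$. Then the corollary applies, while~\eqref{eq:KT} fails. If instead the exceptions are $b_n^2=n$ for $n=2^{2^j}$, then $\gamma=1$ and $\delta=0$. In this case the LIL holds although the CLT condition of~\cite{NS2} fails.

We finish with the boundary case of~\eqref{eq:KT}, in which Theorem~\ref{thm:main} gives a closed formula. Put $\sigma_f^2=(1-|\lambda|^2)/|1-\lambda|^2$, and define the pressure
\[
P(\theta)=\lim_{n\to\infty}\frac1n\log\E e^{\ip\theta{X_0+\dots+X_{n-1}}}.
\]
The limit exists by Corollary~\ref{cor:add} below.

\begin{corollary}\label{cor:critical}
If $b_n>0$ and $b_N^2L(L(B_N))/B_N\to\kappa\in(0,\infty)$, then
\[
\K=\Bigl\{w:\ \ip\theta w\le1+\frac2\kappa\int_0^1P\Bigl(\frac{s\sqrt\kappa}{\sigma_f}\,\theta\Bigr)\frac{ds}s\ \text{ for all }\theta\in\C\Bigr\}.
\]
\end{corollary}

\subsection{Outline of the paper}
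Section~\ref{sec:prelim} recalls the reverse martingale decomposition and derives the Gaussian estimates that it yields. These are accurate only for small coefficients. Section~\ref{sec:LD} supplies what is needed beyond that range: a decoupling inequality and a conditional large deviation lower bound. Section~\ref{sec:LIL} proves Theorems~\ref{thm:main} and~\ref{thm:explicit} and Corollary~\ref{cor:critical}. Section~\ref{sec:asip} proves Theorem~\ref{thm:asip} and Corollary~\ref{cor:strassen}.

\section{Some preliminaries}\label{sec:prelim}

Unless stated otherwise, $C$ denotes a positive constant that depends only on $f$ and may change from line to line.

\subsection{Aleksandrov--Clark measures and the transfer operator}
The boundary map of $f$ preserves $m$. Its transfer operator $\A$ is defined by
\[
\int_\T(\A g)\,h\,dm=\int_\T g\,(h\circ f)\,dm\qquad(g\in L^1,\ h\in L^\infty).
\]
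Equivalently, $\A g(\alpha)$ is the integral of $g$ against the Aleksandrov--Clark measure of $f$ at $\alpha$; see~\cite[Chapter~9]{CMR}. The operator is positive and preserves integrals. The $\sigma$-algebras $\F_n=\sigma(X_n)$ decrease. We write $\Pp_n$ and $\E_n$ for regular conditional probability and expectation given $\F_n$. Then $\E_{n+1}g(X_n)=(\A g)(X_{n+1})$, and the Fourier coefficients of $\A^ng$ are
\begin{equation}\label{eq:fourier}
\widehat{\A^ng}(j)=\int_\T g\,\overline{X_n}^{\,j}\,dm,\qquad j\in\mathbb Z.
\end{equation}
In particular, $\A z=\overline\lambda z$ and $\A z^2=\overline\lambda^{\,2}z^2+\frac12\overline{f''(0)}\,z$. Also $\E(X_n\overline{X_{n+j}})=\overline\lambda^{\,j}$ for $j\ge0$.

\subsection{Reverse martingale differences}
The following decomposition is from~\cite{CFLQ}. Let $D_n=(X_n-\overline\lambda X_{n+1})/\sqrt{1-|\lambda|^2}$. This variable is $\F_n$-measurable, $|D_n|\le C$, and
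\begin{equation}\label{eq:moments}
\E_{n+1}D_n=0,\qquad \E_{n+1}|D_n|^2=1,\qquad \E_{n+1}D_n^2=\mu X_{n+1},
\end{equation}
where $\mu=\overline{f''(0)}/(2-2|\lambda|^2)$. For a sequence $c$, put $\tilde c_n=\sqrt{1-|\lambda|^2}\sum_{j\le n}\overline\lambda^{\,n-j}c_j$, so that $\beta=\tilde b$. Then $c_n=(\tilde c_n-\overline\lambda\tilde c_{n-1})/\sqrt{1-|\lambda|^2}$, with $\tilde c_{-1}=0$, and
\begin{equation}\label{eq:decomp}
\sum_{n<N}c_nX_n=\sum_{n<N}\tilde c_nD_n+\frac{\overline\lambda\,\tilde c_{N-1}}{\sqrt{1-|\lambda|^2}}X_N.
\end{equation}
The terms on the right are orthogonal. By Young's inequality, the restrictions of $c$ and $\tilde c$ to $[0,N)$ have comparable $\ell^2$ norms and comparable $\ell^\infty$ norms. Hence $\E|S(c)|^2\asymp\|c\|_2^2$ and $\sigma_N^2\asymp v_N^2\asymp B_N$. Uniformly for $N\in J_k$, we have
\[
\ell_N\sim\log k,\qquad a_N^2\asymp e^k\log k.
\]

\begin{lemma}\label{lem:subg}
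Let $c\ne0$ be supported in $[0,N)$. For $x>0$, almost surely,
\begin{equation}\label{eq:max}
\Pp_N\Bigl(\max_{j\le N}\Bigl|\sum_{n<j}c_nX_n\Bigr|>x\Bigr)\le C\exp\Bigl(-\frac{x^2}{C\|c\|_2^2}\Bigr),
\end{equation}
and the same holds with $D_n$ in place of $X_n$. Furthermore, $0\le\Phi(c)\le C\|c\|_2^2$, and for finitely supported $c,c'$,
\begin{equation}\label{eq:lip}
|\Phi(c)-\Phi(c')|\le\min\bigl\{\|c-c'\|_1,\ C(\|c\|_2+\|c'\|_2)\|c-c'\|_2\bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Under $\Pp_N$, the variables $D_{N-1},\dots,D_0$ are bounded martingale differences. The maximal Azuma--Hoeffding inequality bounds the sums $\sum_{j\le n<N}c_nD_n$, and each initial sum is a difference of two of these. This proves the claim for $D_n$, and~\eqref{eq:decomp} gives~\eqref{eq:max}.

Letting $N\to\infty$ in~\eqref{eq:decomp} gives $S(c)=\sum\tilde c_nD_n$, so $\Phi(c)\le C\|c\|_2^2$ by Hoeffding's lemma. Jensen's inequality gives $\Phi\ge0$. The first bound in~\eqref{eq:lip} holds because $|X_n|=1$. For the second, note that a convex function with values in $[0,4C\rho^2]$ on a ball of radius $2\rho$ is $4C\rho$-Lipschitz on the concentric ball of radius $\rho$.
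\end{proof}

It follows that $R_f<\infty$. Since $\Phi(tc)\sim t^2\E|S(c)|^2/4$ as $t\to0$, we also have $R_f\ge1$.

\begin{lemma}\label{lem:gauss}
If $d$ is supported in $[0,N)$ and $\|d\|_\infty\le1$, then almost surely
\[
\Bigl|\log\E_N\exp\Bigl(\Ree\sum_nd_nD_n\Bigr)-\frac14\|d\|_2^2\Bigr|\le C\|d\|_\infty(1+\|d\|_2^2).
\]
\end{lemma}

\begin{proof}
Denote the logarithm by $F(d)$. For almost every value of $X_N$, the function $F$ is convex and satisfies $0\le F(d)\le C\|d\|_2^2$ for all $d$. It therefore obeys the second bound in~\eqref{eq:lip}. By~\eqref{eq:moments} and Taylor's formula,
\[
\psi_n:=\log\E_{n+1}e^{\Ree(d_nD_n)}=\tfrac14|d_n|^2+\tfrac14\Ree(\mu d_n^2X_{n+1})+O(|d_n|^3).
\]
Conditioning successively on $\F_1,\dots,\F_N$ gives $\E_N\exp\sum_n(\Ree(d_nD_n)-\psi_n)=1$. By~\eqref{eq:decomp},
\[
\frac\mu4\sum_{n<N}d_n^2X_{n+1}=\sum_{n<N}d_n'D_n+O(\|d\|_\infty^2)
\]
for a deterministic $d'$ with $\|d'\|_2\le C\|d\|_\infty\|d\|_2$. Hence
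\[
F(d-d')=\tfrac14\|d\|_2^2+O\bigl(\|d\|_\infty\|d\|_2^2+\|d\|_\infty^2\bigr).
\]
Finally, $|F(d)-F(d-d')|\le C\|d\|_\infty\|d\|_2^2$.
\end{proof}

\subsection{Normalized Laplace transforms}
Put
\[
\Lambda_N(\theta)=\frac1{\ell_N}\log\E e^{\ip\theta{\ell_NS_N/a_N}},\qquad \Lambda_N^*(w)=\sup_\theta\{\ip\theta w-\Lambda_N(\theta)\}.
\]
Then $\Psi_N=\exp(-\ell_N\Lambda_N^*)$. We have $0\le\Lambda_N(\theta)\le R_f^2|\theta|^2/4$, and $\Lambda_N^*$ is convex and vanishes at $0$. Therefore
\begin{equation}\label{eq:Psi}
\Psi_N(w)\le e^{-\ell_N|w|^2/R_f^2},\qquad \Psi_N(tw)\ge\Psi_N(w)^t\quad(0<t\le1).
\end{equation}

\begin{lemma}\label{lem:lind}
Let $\eps$ be small and $N$ large. If $\Lin_N(\eps)\le\eps$ and $|w|\le R_f+1$, then $|\Lambda_N^*(w)-|w|^2|\le C\sqrt\eps$.
\end{lemma}

\begin{proof}
Let $|\theta|\le\Theta:=4R_f+8$, and put $c_n=\overline\theta b_n\ell_N/a_N$ for $n<N$. Delete the terms counted in $\Lin_N(\eps)$ and call the result $c'$. Then $\|c\|_2^2\le C\ell_N$, $\|c'\|_\infty\le C\sqrt\eps$ and $\|c-c'\|_2^2\le C\eps\ell_N$. By~\eqref{eq:lip}, \eqref{eq:decomp} and Lemma~\ref{lem:gauss}, the numbers
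\[
\ell_N\Lambda_N(\theta)=\Phi(c),\qquad\Phi(c'),\qquad\tfrac14\E|S(c')|^2,\qquad\tfrac14\E|S(c)|^2=\tfrac14|\theta|^2\ell_N
\]
differ by at most $C\sqrt\eps\,\ell_N$. In particular, the concave function $\ip\theta w-\Lambda_N(\theta)$, which vanishes at $0$, is negative on $|\theta|=\Theta$. Its supremum is thus attained in $|\theta|\le\Theta$, and the lemma follows.
\end{proof}

\section{Decoupling and large deviations}\label{sec:LD}

Transfer operators of inner functions are known to act well on spaces of analytic functions~\cite{BJS,IU,AN}. We need an estimate for products of large, varying perturbations of $\A$, uniform in the number of factors. It comes from interpolating Cauchy's estimate with the trivial bound on the Fourier coefficients of a probability density. Put $q=2\max_{|z|=1/2}|f(z)|$, so that $0<q<1$ by Schwarz's lemma.

\begin{lemma}[Decoupling]\label{lem:dec}
Let $c$ be supported in $[0,N)$, with $\|c\|_\infty\le K$. For every integer $G\ge1$, almost surely,
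\[
\biggl|\frac{\E_{N+G}\,e^{\Ree S(c)}}{\E\,e^{\Ree S(c)}}-1\biggr|\le Ce^{CK}q^G.
\]
\end{lemma}

\begin{proof}
We use the submultiplicative norm $\|g\|=\sum_{j\in\mathbb Z}2^{|j|}|\hat g(j)|$. By Schwarz's lemma, the $G$th iterate of $f$ is bounded by $q^G/2$ on $|z|=1/2$. So the $i$th Taylor coefficient of its $j$th power is at most $2^i(q^G/2)^j$ in modulus. For real $g$, formula~\eqref{eq:fourier} now gives
\begin{equation}\label{eq:cauchy}
|\widehat{\A^Gg}(j)|\le(q^G/2)^{|j|}\|g\|,\qquad j\ne0.
\end{equation}
Choose $\vartheta\in(0,1)$ with $(q/2)^\vartheta<1/2$. If $g$ is a probability density, then also $|\widehat{\A g}(j)|\le1\le\|g\|$. Hence $|\widehat{\A g}(j)|\le(q/2)^{\vartheta|j|}\|g\|^\vartheta$ for all $j$, and summation gives
\begin{equation}\label{eq:interp}
\|\A g\|\le C\|g\|^\vartheta.
\end{equation}

Define probability densities by $g_0=1$ and
\[
g_{n+1}=\A\biggl(\frac{e^{\Ree(c_nz)}g_n}{\int e^{\Ree(c_nz)}g_n\,dm}\biggr).
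\]
The denominator is at least $e^{-K}$, and $\|e^{\Ree(c_nz)}\|\le e^{2K}$. By~\eqref{eq:interp}, $\|g_{n+1}\|\le C(e^{3K}\|g_n\|)^\vartheta$. Since $\vartheta<1$, this yields $\sup_n\|g_n\|\le Ce^{CK}$. By successive conditioning, the ratio in the statement equals $(\A^Gg_N)(X_{N+G})$. Finally, \eqref{eq:cauchy} gives $\|\A^Gg_N-1\|_\infty\le2q^G\|g_N\|$.
\end{proof}

\begin{corollary}\label{cor:add}
Suppose that $\|c\|_\infty\le K$ and that the support of $c$ precedes that of $c'$. Then $|\Phi(c+c')-\Phi(c)-\Phi(c')|$ is at most a constant $C_K$. It tends to $0$, uniformly in such $c$ and $c'$, as the distance between the supports tends to infinity. Moreover, $P(\theta)$ exists, and for $|\theta|\le K$,
\[
\bigl|\log\E e^{\ip\theta{X_0+\dots+X_{n-1}}}-nP(\theta)\bigr|\le C_K.
\]
\end{corollary}

\begin{proof}
For distant supports, apply Lemma~\ref{lem:dec}. In general, first delete the last $G$ terms of $c$, where $Ce^{CK}q^G\le1/2$. This changes $\Phi(c)$ and $\Phi(c+c')$ by at most $KG$ each. The last claim follows from Fekete's lemma, since $\Phi$ is invariant under shifts.
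\end{proof}

We can now show that $\Psi_N$ is also essentially a lower bound, even conditionally on the future. The proof uses Cram\'er's change of measure, and Lemma~\ref{lem:dec} provides concentration under the tilted law.

\begin{proposition}[Conditional lower bound]\label{prop:LD}
Let $\eps>0$. For all large $N$ and every $w$ with $\Lambda_N^*(w)\le3$,
\[
\Pp_N\bigl(|S_N/a_N-w|\le\eps\bigr)\ge e^{-\eps\ell_N}\Psi_N(w)\qquad\text{a.s.}
\]
\end{proposition}

\begin{proof}
Here constants may also depend on $\eps$, and all $o(\cdot)$ terms are deterministic and uniform in $w$. Write $\ell=\ell_N$ and $c_n=b_n\ell/a_N$ for $n<N$, so that $\|c\|_2^2\le C\ell$. By~\eqref{eq:Psi}, $|w|\le2R_f$. Fix $\eta>0$ with $\sqrt{8\eta}\le\eps/4$, and put $\Theta=4R_f/\eta+1$.

\step{Step 1: Separated blocks}
Let $K=\ell^{1/10}$, $G=\lceil\ell^{1/5}\rceil$ and $M=\ell^{1/2}$. First replace by zero all coefficients with $|c_n|>K$. Their moduli add up to at most $C\ell^{9/10}$. Next cut $[0,N)$ greedily into $r\le C\ell^{1/2}$ consecutive intervals, on each of which the remaining coefficients satisfy $\sum|c_n|^2\le2M$. Replace by zero the last $G$ coefficients of each interval, or all of them if there are fewer. The squared moduli of these add up to at most $rGK^2\le C\ell^{9/10}$.

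Let $U_j$ be the sum of the surviving terms $c_nX_n$ in the $j$th interval, and put
\[
U=\sum_jU_j,\qquad\phi_j(\theta)=\log\E e^{\ip\theta{U_j}},\qquad\phi=\sum_j\phi_j.
\]
Apply Lemma~\ref{lem:dec} at the right endpoint of each interval in turn. Since $re^{C\Theta K}q^G\to0$, we obtain, uniformly for $|\theta|\le\Theta$,
\begin{equation}\label{eq:prod}
\log\E_Ne^{\ip\theta U}=\phi(\theta)+o(1),\qquad\ell\Lambda_N(\theta)=\phi(\theta)+o(\ell).
\end{equation}
The second estimate follows from the first and the two bounds in~\eqref{eq:lip}. Also, by~\eqref{eq:max},
\begin{equation}\label{eq:discard}
\Pp_N\bigl(|S(c)-U|>\eps\ell/2\bigr)\le C\exp(-\ell^{11/10}/C).
\end{equation}

\step{Step 2: Curvature}
By~\eqref{eq:max}, $\E e^{(\Theta+1)|U_j|}\le e^{CM}$, while $\phi_j\ge0$. So for $|\theta|\le\Theta$, the law of $U_j$ tilted by $e^{\ip\theta{U_j}}$ gives $e^{|U_j|}$ an expectation of at most $e^{CM}$. The second moment of this law is therefore at most $CM^2$. Its covariance is the Hessian of $\phi_j$, whence
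\begin{equation}\label{eq:hess}
\|\nabla^2\phi(\theta)\|\le CrM^2\le C\ell^{3/2},\qquad|\theta|\le\Theta.
\end{equation}

\step{Step 3: Choice of the tilt}
Let $\theta$ maximize $\ip\theta w-\phi(\theta)/\ell-\eta|\theta|^2/2$ over $\C$. The maximum is nonnegative and $\phi\ge0$, so $|\theta|\le2|w|/\eta\le\Theta-1$. By~\eqref{eq:prod},
\begin{equation}\label{eq:cost}
\eta|\theta|^2/2\le\ip\theta w-\phi(\theta)/\ell\le\Lambda_N^*(w)+o(1)\le4.
\end{equation}
Put $w'=w-\eta\theta$. Then $\nabla\phi(\theta)=\ell w'$, $|w'-w|\le\eps/4$ and $\ip\theta{w'}\le\ip\theta w$.

\step{Step 4: Change of measure}
Let $\mathbb Q$ have density $e^{\ip\theta U}/\E_Ne^{\ip\theta U}$ with respect to $\Pp_N$. For $|t|=\ell^{-3/4}$, estimates~\eqref{eq:prod} and~\eqref{eq:hess} give
\[
\log\E_{\mathbb Q}e^{\ip t{U-\ell w'}}=\phi(\theta+t)-\phi(\theta)-\ip t{\nabla\phi(\theta)}+o(1)\le C.
\]
Markov's inequality in the four coordinate directions shows that the event $H=\{|U-\ell w'|\le\ell^{4/5}\}$ has $\mathbb Q(H)\ge1/2$. Using~\eqref{eq:cost}, we get
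\[
\Pp_N(H)\ge\tfrac12\exp\bigl(\phi(\theta)-\ell\ip\theta{w'}-\Theta\ell^{4/5}-o(1)\bigr)\ge e^{-o(\ell)}\Psi_N(w).
\]
Since $\Psi_N(w)\ge e^{-3\ell}$, the event in~\eqref{eq:discard} has negligible probability in comparison. On the rest of $H$ we have $|S(c)-\ell w|\le\eps\ell$, and $S(c)=\ell S_N/a_N$.
\end{proof}

\section{LIL for inner functions}\label{sec:LIL}

\subsection{Proof of Theorem~\ref{thm:main}}
The complement of $\K$ is open by definition. By~\eqref{eq:Psi}, $\K$ is star-shaped and contained in $R_f\Db$. It contains $0$ because $\Psi_N(0)=1$. Estimate~\eqref{eq:max} and the Borel--Cantelli lemma give $\max_{N\in J_k}|S_N|\le C\sqrt{e^k\log k}$ eventually, so $S_N/a_N$ is a.s.\ bounded.

\step{There are no cluster points outside $\K$}
Let $w\notin\K$. Choose $\eps$ for which the series in~\eqref{eq:K} converges, and let $V$ be the closed disc with center $w$ and radius $\eps$. Markov's inequality and the minimax theorem give
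\begin{equation}\label{eq:chernoff}
\Pp(S_N/a_N\in V)\le\inf_\theta\max_{w'\in V}\E e^{\ip\theta{S_N-a_Nw'}}=\sup_{w'\in V}\Psi_N(w').
\end{equation}
The minimax theorem applies because the logarithm of the expectation is convex in $\theta$ and affine in $w'$, and $V$ is compact and convex.

Fix a small $\eta>0$. Split $J_k$ into at most $2/\eta+1$ intervals, on each of which $B_N$ varies by at most $\eta e^k$. Let $N^-$ be the first element of the interval containing $N$. By~\eqref{eq:chernoff} and Borel--Cantelli, a.s.\ $S_{N^-}/a_{N^-}\notin V$ for all large $N$. By~\eqref{eq:max} and Borel--Cantelli, a.s.\ $|S_N-S_{N^-}|\le C\sqrt\eta\,a_N$ for all large $N$. Moreover,
\[
|\sigma_N-\sigma_{N^-}|\le\|S_N-S_{N^-}\|_{L^2}\le C\sqrt{\eta e^k},
\]
so $|a_N/a_{N^-}-1|\le C\sqrt\eta$ for large $N$. If $\eta$ is small enough, it follows that a.s.\ $|S_N/a_N-w|\ge\eps/2$ eventually. Countably many of these open discs of radius $\eps/2$ cover $\C\setminus\K$.

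\step{Every point of $\K$ is a cluster point}
Since $S_N/a_N\to0$ in $L^2$, the origin is a.s.\ a cluster point. Let $0\ne w\in\K$ and $0<\eps<\min\{1,|w|\}/2$. Choose $N_k\in J_k$ and $w_k$ with $|w_k-w|\le\eps$ such that the numbers $\pi_k=\Psi_{N_k}(w_k)$ have infinite sum. We may discard those $k$ for which $\pi_k<k^{-2}$. Put $w_k'=(1-\eps)w_k$. By~\eqref{eq:Psi},
\[
\Psi_{N_k}(w_k')\ge\pi_k^{1-\eps}\ge\pi_k\exp\bigl(\eps|w|^2\ell_{N_k}/(4R_f^2)\bigr).
\]
Proposition~\ref{prop:LD}, applied with a smaller value of $\eps$, therefore gives
\[
\Pp_{N_k}\bigl(|S_{N_k}/a_{N_k}-w_k'|\le\eps\bigr)\ge2\pi_k
\]
for large $k$. Let $N_k'$ be the largest $N$ with $B_N<e^{k-p+1}$. By~\eqref{eq:max}, we can fix the integer $p\ge2$ so large that
\begin{equation}\label{eq:past}
\Pp_{N_k}\bigl(|S_{N_k'}|>\eps a_{N_k}\bigr)\le k^{-2}
\end{equation}
for large $k$. Consequently the event
\[
A_k=\bigl\{|(S_{N_k}-S_{N_k'})/a_{N_k}-w_k'|\le2\eps\bigr\}
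\]
satisfies $\Pp_{N_k}(A_k)\ge\pi_k$. It belongs to $\F_{N_k'}$, and hence to $\F_{N_j}$ for $j\le k-p$.

Restrict $k$ to a residue class modulo $p$ on which $\sum\pi_k=\infty$. Successive conditioning, starting from the smallest index, gives
\[
\Pp\Bigl(\bigcap_{k_0\le k\le k_1}A_k^c\Bigr)\le\prod_{k_0\le k\le k_1}(1-\pi_k)\longrightarrow0\qquad(k_1\to\infty).
\]
So $A_k$ occurs infinitely often. By~\eqref{eq:past}, $|S_{N_k'}|\le\eps a_{N_k}$ eventually. Thus a.s.\ $|S_{N_k}/a_{N_k}-w|\le(5+|w|)\eps$ infinitely often. Let $\eps\downarrow0$ along a sequence, and let $w$ run through a countable dense subset of $\K$. Since cluster sets are closed, the proof is complete.\qed

\subsection{Proof of Theorem~\ref{thm:explicit}}

\step{Part (a)}
Let $|w|^2<\gamma$, and take $\eps$ small. By Lemma~\ref{lem:lind}, each large $k\in\Good(\eps)$ has an $N\in J_k$ with $\Psi_N(w)\ge k^{-|w|^2-C\sqrt\eps}$. Since $\tau(\Good(\eps))\ge\gamma$, the series in~\eqref{eq:K} diverges. As $\K$ is closed and contains $0$, the first inclusion follows.

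Next let $\max\{\sqrt\gamma,R_f\sqrt\delta\}<\rho<|w|\le R_f$. Let $w'$ be near $w$, and let $N\in J_k$ with $k$ large. If $\Lin_N(\eps)\le\eps$, then $k\in\Good(\eps)$, and $\Psi_N(w')\le k^{-\rho^2+C\sqrt\eps}$ by Lemma~\ref{lem:lind}. Otherwise $k\in\Bad(\eps)$, and $\Psi_N(w')\le k^{-\rho^2/R_f^2}$ by~\eqref{eq:Psi}. For small $\eps$, these bounds are summable over $\Good(\eps)$ and $\Bad(\eps)$ respectively. Hence $w\notin\K$.

\step{Part (b)}
By~\eqref{eq:fourier}, $\E_{n+1}X_n^j=0$ for $j=1,2,3$. So for $u\in\T$, the variable $\xi=\Ree(uX_n)\in[-1,1]$ has first three conditional moments $0,\frac12,0$. We use the Chebyshev--Markov argument. For $t>0$, let $h$ be the cubic that agrees with $e^{tx}$ at $\pm1$ and, together with its derivative, at $0$. By the Hermite remainder formula, $e^{tx}-h(x)$ has the sign of $x^2(x^2-1)$, so $e^{tx}\le h(x)$ on $[-1,1]$. The coefficient of $x^2$ in $h$ is $\cosh t-1$. Thus
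\[
\E_{n+1}e^{t\xi}\le\tfrac12(1+\cosh t)=\cosh^2(t/2),
\]
and successive conditioning gives
\begin{equation}\label{eq:cosh}
\Phi(c)\le\sum_n2\log\cosh(|c_n|/2)\le\tfrac14\|c\|_2^2=\tfrac14\E|S(c)|^2.
\end{equation}
Hence $R_f=1$, and by (a) the condition $\gamma=1$ implies the LIL.

Conversely, let $\gamma<1$, and fix $\eps$ with $\tau(\Good(\eps))<1$. Let $k\notin\Good(\eps)$, $N\in J_k$ and $|\theta|=2$. The coefficients $c_n=\overline\theta b_n\ell_N/a_N$, $n<N$, satisfy $\|c\|_2^2=4\ell_N$. Those with $|c_n|^2>4\eps$ carry a proportion greater than $\eps$ of this sum. The ratio of $2\log\cosh(t/2)$ to $t^2/4$ is bounded away from $1$ for $t^2\ge4\eps$. So~\eqref{eq:cosh} gives $\Lambda_N(\theta)\le1-\eta$ for some $\eta=\eta(\eps)>0$, and therefore $\Lambda_N^*(w)\ge2|w|-1+\eta$. For $k\in\Good(\eps)$ we use $\Lambda_N^*(w)\ge|w|^2$ instead. Together these bounds show that the series in~\eqref{eq:K} converges near each point of $\T$. Hence $\K\cap\T=\emptyset$.

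\step{Part (c)}
Choose $c$ with $4\Phi(c)/\E|S(c)|^2>r^2/d$. The function $\Phi(tc)/t^2$ tends to $\E|S(c)|^2/4$ as $t\downarrow0$ and to $0$ as $t\to\infty$. After rescaling $c$, we may therefore assume that it is maximal at $t=1$. Put $\varphi(t)=\Phi(tc)$ and $s^2=\E|S(c)|^2$. Then $\varphi'(1)=2\varphi(1)$, and we can fix $d'<d$ with $2\sqrt{d'\varphi(1)}/s>r$. For large $j$ define
\[
k_j=\lfloor j^{1/d}\rfloor,\qquad p_j=\lfloor\log j\rfloor,\qquad m_j=\Bigl\lfloor\frac{d'\log k_j}{\varphi(1)}\Bigr\rfloor,\qquad t_j^2=\frac{e^{k_j}}{m_j\|c\|_2^2}.
\]

We build $(b_n)$ in stages. At stage $j$, append ones until $B_N$ first reaches $e^{k_j-p_j}$. Then append $m_j$ copies of the finite string $t_jc$, each followed by $j$ zeros. Let $N_j$ be the length at the end of the stage. Since $k_{j+1}-k_j\gg p_{j+1}$, the construction is consistent, $B_{N_j}\sim e^{k_j}$ and $N_j\in J_{k_j}$.

If $k_j<k<k_{j+1}-p_{j+1}$, then $J_k\ne\emptyset$, and $\Lin_N(\eps)\le2e^{k_j-k}$ on $J_k$ for large $j$. Hence, up to a finite set, $\Bad(\eps)\subseteq\bigcup_j[k_j-p_j,\,k_j+\log(2/\eps)]$, and every other large $k$ lies in $\Good(\eps)$. This gives $\gamma=1$ and $\delta\le d$. Since $t_j^2\asymp e^{k_j}/\log k_j$, for small $\eps$ all large $k_j$ belong to $\Bad(\eps)$. Thus $\delta=d$.

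The coefficients that precede the copies in stage $j$ have square sum $o(t_j^2m_j)$, and the gaps between the copies tend to infinity. So $\sigma_{N_j}^2\sim t_j^2m_js^2$. By~\eqref{eq:lip} and Corollary~\ref{cor:add},
\[
\varphi_j(t):=\frac1{m_j}\log\E e^{t\Ree S_{N_j}/t_j}\longrightarrow\varphi(t)\qquad(t\in\mathbb R).
\]
By convexity, $\varphi_j'(1)\to2\varphi(1)$. Let $w_j$ be the mean of $S_{N_j}/a_{N_j}$ under the law tilted by $e^{\Ree S_{N_j}/t_j}$. The infimum defining $\Psi_{N_j}(w_j)$ is attained at $\theta=1/t_j$. Therefore
\begin{gather*}
-\log\Psi_{N_j}(w_j)=m_j\bigl(\varphi_j'(1)-\varphi_j(1)\bigr)\sim d'\log k_j,\\
\Ree w_j=\frac{t_jm_j\varphi_j'(1)}{a_{N_j}}\longrightarrow\frac{2\sqrt{d'\varphi(1)}}s>r.
\end{gather*}
Hence $\sum_j\Psi_{N_j}(w_j)=\infty$, and $(w_j)$ is bounded by~\eqref{eq:Psi}. Some limit point of $(w_j)$ lies in $\K$, for otherwise finitely many discs with convergent series would contain all but finitely many $w_j$. So $\K\not\subseteq r\Db$.

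It remains to check the examples. It suffices to find $Y=S(c)$ for which the first nonzero cumulant of $\Ree Y$ beyond the second is positive. If $f''(0)\ne0$, take $Y=z+\frac12\overline{f''(0)}f$. Then
\[
\E(\Ree Y)^3=\tfrac34\Ree\E(Y^2\overline Y)=\tfrac3{16}|f''(0)|^2>0.
\]
If $f(z)=z^3$, take $Y=\sum_{n<5}z^{3^n}$. The third moment of $\Ree Y$ vanishes, while $\E|Y|^4=45$ and $\E(Y^3\overline Y)=4$. The fourth cumulant is $\frac1{16}(6\cdot45+8\cdot4)-3(\frac52)^2=\frac18>0$.\qed

\subsection{Proof of Corollary~\ref{cor:critical}}
The hypothesis gives $B_{N+1}/B_N=1+(\kappa+o(1))/\ell_N$ and $b_{N+1}/b_N\to1$. Thus all large scales are nonempty, $|\beta_n|\sim\sigma_fb_n$, and $\sigma_N^2\sim\sigma_f^2B_N$. For fixed $x_0$, uniformly for $1\le j\le x_0\ell_N$,
\[
b_{N-j}\,\ell_N/a_N=\sqrt\kappa\,\sigma_f^{-1}e^{-\kappa j/(2\ell_N)}+o(1).
\]
The earlier normalized coefficients have square sum $O(e^{-\kappa x_0}\ell_N)$. Cut the last $\lfloor x_0\ell_N\rfloor$ indices into intervals of length about $\sqrt{\ell_N}$, and replace the coefficients by a constant on each interval. Apply~\eqref{eq:lip} and Corollary~\ref{cor:add}, then let $N\to\infty$ and $x_0\to\infty$. The function $P$ is convex with $0\le P(\theta)\le C|\theta|^2$, so the resulting Riemann sums converge, and
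\[
\Lambda_N(\theta)\longrightarrow\Lambda(\theta):=\int_0^\infty P\bigl(\sqrt\kappa\,\sigma_f^{-1}e^{-\kappa x/2}\theta\bigr)\,dx.
\]
By convexity, the convergence is locally uniform. After the substitution $s=e^{-\kappa x/2}$, the claim is that $\K=\{\Lambda^*\le1\}$, where $\Lambda^*$ is the Legendre transform of $\Lambda$.

If $\Lambda^*(w)>1$, a single $\theta$ shows that $\Lambda_N^*$ is eventually at least a constant greater than $1$ near $w$. So $w\notin\K$. If $\Lambda^*(w)<1$, fix $\eta>0$ and let $\theta_N$ maximize $\ip\theta w-\Lambda_N(\theta)-\eta|\theta|^2/2$. As in Step~3 of Proposition~\ref{prop:LD}, $(\theta_N)$ is bounded, and $w_N=w-\eta\theta_N=\nabla\Lambda_N(\theta_N)$ satisfies
\[
|w_N-w|\le\sqrt{2\eta},\qquad\Lambda_N^*(w_N)\le\Lambda^*(w)+o(1)
\]
for large $N$. Hence $w\in\K$. The case $\Lambda^*(w)=1$ follows because $\K$ is closed and $\Lambda^*(tw)\le t$ for $0<t<1$.\qed

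\section{Brownian approximation}\label{sec:asip}

For nonempty $J_k$, put $N_k=\max J_k$, $I_k=\{n:n+1\in J_k\}$ and $h_k^2=e^k/\log k$. Thus $a_N\asymp h_k\log k$ on $J_k$. The last term in~\eqref{eq:decomp} is $O(\sigma_N)=o(a_N)$ when $c=b$. We may therefore replace $S_N$ by $\sum_{n<N}\beta_nD_n$ in Theorem~\ref{thm:asip}.

\subsection{Proof that (i) implies (ii)}

\step{Step 1: Removing the large coefficients}
Since $\tau(\Bad(\eps))=0$ for all $\eps$, we can choose $\eps_k\downarrow0$ so slowly that $E=\{k:k\in\Bad(\eps_k)\}$ has $\tau(E)=0$. Indeed, take $\eps_k=1/i$ for $k_i\le k<k_{i+1}$, where $k_i$ is so large that the sum of $k^{-1/i}$ over $k\ge k_i$, $k\in\Bad(1/i)$, is at most $2^{-i}$.

For $n\in I_k$, let $b_n'=b_n$ if $|b_n|^2\le\eps_ke^{k+1}/\log k$, and let $b_n'=0$ otherwise. Put $b_n'=0$ for the finitely many remaining $n$. Let $\beta=\beta'+\beta''$ be the decomposition induced by $b=b'+(b-b')$. Then
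\begin{gather*}
\max_{n<N_k}|\beta_n'|=o(h_k),\\
\sum_{n<N_k}|\beta_n''|^2\le C\Bigl(e^3+\sum_{3\le j\le k}\bigl(\eps_j+\mathbf 1_E(j)\bigr)e^j\Bigr)=:\rho_ke^k.
\end{gather*}
The sequence $(\rho_k)$ is bounded. For each $\eta>0$, the set $\{k:\rho_k>\eta\}$ is covered by a finite set and finitely many translates of $E$. Hence $\sum_kk^{-s/\rho_k}<\infty$ for every $s>0$. Lemma~\ref{lem:subg} and Borel--Cantelli now give $\sum_{n<N}\beta_n''D_n=o(a_N)$ a.s. The same argument gives $\sum_{n<N}\beta_n''g_n=o(a_N)$ a.s.\ for any independent standard complex Gaussians $g_n$.

\step{Step 2: Coupling the blocks}
We use conditional couplings in the manner of Berkes and Philipp~\cite{BP}, with time reversed. For large $k$, cut $I_k$ into $O(\log k)$ intervals $Q=[p,p')$ with $s_Q^2:=\sum_{n\in Q}|\beta_n'|^2\le h_k^2$. Put $U_Q=\sum_{n\in Q}\beta_n'D_n$. By Lemma~\ref{lem:gauss}, for bounded $\theta$,
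\[
\log\E_{p'}e^{\ip\theta{U_Q/h_k}}=\frac{|\theta|^2s_Q^2}{4h_k^2}+o(1)\qquad(k\to\infty),
\]
uniformly in $Q$ and in the conditioning. Convergence of Laplace transforms implies convergence in law and of second moments. So the conditional law of $U_Q/h_k$ is within quadratic Wasserstein distance $o(1)$ of the centered complex Gaussian law of variance $s_Q^2/h_k^2$, with the same uniformity.

Optimal couplings can be chosen to depend measurably on their marginals~\cite[Corollary~5.22]{Vil}. Adjoin independent uniform variables $\omega_Q$. We obtain a function $Z_Q$ of $(U_Q,X_{p'},\omega_Q)$ that, given $X_{p'}$, is complex Gaussian of variance $s_Q^2$ and optimally coupled with $U_Q$. Let $\mathcal H_Q$ be generated by $\F_{p'}$ and the variables $\omega_{Q'}$ of all later intervals. Then $Z_Q$ is independent of $\mathcal H_Q$, and all later pairs $(U_{Q'},Z_{Q'})$ are $\mathcal H_Q$-measurable. In particular, the $Z_Q$ are independent.

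Given $\mathcal H_Q$, the error $e_Q=|U_Q-Z_Q|/h_k$ has second moment $o(1)$ and bounded exponential moments of each order. So for fixed $t>0$, the Cauchy--Schwarz inequality gives
\[
\E(e^{te_Q}\mid\mathcal H_Q)\le1+t\,\E(e_Qe^{te_Q}\mid\mathcal H_Q)=1+o(1).
\]
Successive conditioning yields $\E\exp(t\sum_{Q\subseteq I_k}e_Q)=k^{o(1)}$. As $t$ is arbitrary, Markov's inequality and Borel--Cantelli give
\begin{equation}\label{eq:couple}
\sum_{Q\subseteq I_k}|U_Q-Z_Q|=o(h_k\log k)\qquad\text{a.s.}
\end{equation}

\step{Step 3: Interpolation}
On a further extension, choose independent standard complex Gaussians $g_n$ with $\sum_{n\in Q}\beta_n'g_n=Z_Q$ for all $Q$. Then choose a Brownian motion $W$ with $W(v_N^2)=\sum_{n<N}\beta_ng_n$. For $s>0$, the probability that a partial sum of $\beta_n'D_n$ or of $\beta_n'g_n$ inside some $Q\subseteq I_k$ exceeds $sh_k\log k$ in modulus is at most $C(\log k)\exp(-s^2(\log k)^2/C)$. This is summable. Combining it with~\eqref{eq:couple}, and summing the geometrically growing errors over the scales, we get $\sum_{n<N}\beta_n'(D_n-g_n)=o(a_N)$ a.s. Together with Step~1, this proves (ii).

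\subsection{Proof that (ii) implies (i)}
Suppose that (ii) holds and that $\alpha:=\tau(\Bad(\eps))>0$ for some $\eps$. We shall find time intervals on which the sums cannot keep up with Brownian motion. Constants may now depend on $\eps$ and $\alpha$. The \emph{mass} of a set of indices is the sum of $|\beta_n|^2$ over it. We use repeatedly that if a set of scales is split into finitely many parts, one part has the same exponent.

\step{Step 1: A consequence of (ii)}
Recall that $|b_n|\le C\max\{|\beta_n|,|\beta_{n-1}|\}$. So there is $\eps_1\in(0,1)$ such that, for large $k\in\Bad(\eps)$, the indices $n<N_k$ with $|\beta_n|>\eps_1h_k$ have mass at least $\eps_1e^k$. Fix $p$ so large that those in the interval
\[
H_k=\{n<N_k:B_{n+1}\ge e^{k-p}\}
\]
still have mass at least $\eps_1e^k/2$. The total mass of $H_k$ is at most $Ce^k$. Restrict $k$ to a residue class modulo $p+1$ in which $\Bad(\eps)$ has exponent $\alpha$. The intervals $H_k$ are then disjoint.

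Let $E$ be any set of these $k$ with $\tau(E)=\alpha$. For $k\in E$, let $Q_k\subseteq H_k$ be an interval of mass $s_k^2\ge\eta e^k$, where $\eta>0$ is fixed. The corresponding increments of $W$ are independent, and the $k$th exceeds $xs_k\sqrt{\log k}$ in modulus with probability $k^{-x^2}$. The two Borel--Cantelli lemmas and (ii) imply
\begin{equation}\label{eq:must}
\limsup_{k\in E}\frac1{s_k\sqrt{\log k}}\Bigl|\sum_{n\in Q_k}\beta_nD_n\Bigr|=\sqrt\alpha\qquad\text{a.s.}
\end{equation}

\step{Step 2: Choice of the intervals}
Let $t>0$ be small; no constant below depends on $t$. The ranges
\[
t^{2i+1}<\frac{|\beta_n|}{\eps_1h_k}\le t^{2i-1},\qquad1\le i\le\lceil t^{-2}\rceil,
\]
are disjoint. So one of them has mass at most $Ct^2e^k$ in $H_k$. Passing to a set of $k$ of exponent $\alpha$, we may assume that this $i$ is constant. Call an index \emph{small}, \emph{medium} or \emph{large} according as it lies below, in or above the $i$th range, and put $\eta=\eps_1^2t^{4i}$.

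Suppose that, for a set of $k$ of exponent $\alpha$, the interval $H_k$ contains an index with $|\beta_n|^2\ge\eta e^k$. Then~\eqref{eq:must} with $Q_k=\{n\}$ contradicts $|D_n|\le C$. We may therefore assume that there is no such index, and cut $H_k$ into intervals with masses in $[\eta e^k,3\eta e^k]$.

There is $\eps_2\in(0,1)$, independent of $t$, such that for small $t$ the following holds on $H_k$:
\[
\text{large mass}\ \ge\ \eps_2\cdot\text{total mass}+t^{-1}\cdot\text{medium mass}.
\]
By additivity, it also holds on one of the intervals, which we call $Q_k$. Normalize by $d_n=\beta_n\sqrt{\log k}/s_k$ for $n\in Q_k$, so that $\sum|d_n|^2=\log k$. Then:
\begin{itemize}
\item the large indices satisfy $|d_n|\ge1/(2t)$;
\item the medium indices satisfy $\sum|d_n|^2\le t\log k$;
\item the small indices satisfy $|d_n|\le t$ and $\sum|d_n|^2\le(1-\eps_2)\log k$.
\end{itemize}

\step{Step 3: The contradiction}
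The large indices contribute at most $Ct\log k$ to $|\sum d_nD_n|$. By Lemma~\ref{lem:subg} and Borel--Cantelli, the medium ones eventually contribute at most $C\sqrt t\log k$. For the sum $Y_k$ over the small indices, apply Lemma~\ref{lem:gauss} to $2\sqrt\alpha\,\overline u\,d_n$, where $u\in\T$. It gives
\[
\Pp\bigl(\ip u{Y_k}>x\log k\bigr)\le k^{-2\sqrt\alpha\,x+\alpha(1-\eps_2)+Ct}.
\]
This is summable over a set of exponent $\alpha$ once $x>\sqrt\alpha(1-\eps_2/2)+Ct$. Using finite nets of directions $u$, we conclude that the left side of~\eqref{eq:must} is at most $\sqrt\alpha(1-\eps_2/2)+C\sqrt t$. For small $t$ this is less than $\sqrt\alpha$, a contradiction. Hence $\delta=0$, and Theorem~\ref{thm:asip} is proved.\qed

\subsection{Proof of Corollary~\ref{cor:strassen}}
For every $\eps>0$ we have $\max_{n<N}|b_n|^2/B_N\le\eps+\Lin_N(\eps)$, so this ratio tends to $0$. Hence all large scales are nonempty, $\gamma=1$ and $\delta=0$. The LIL follows from Theorems~\ref{thm:main} and~\ref{thm:explicit}(a).

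Also $v_N\sim\sigma_N$ and $\max_{n\le N}|\beta_n|=o(v_N)$. Strassen's theorem~\cite{Str} states that, as $s\to\infty$, the paths $t\mapsto W(st)/\sqrt{sL(L(s))}$ are a.s.\ relatively compact in $C([0,1],\C)$, with the set of limit points described in the corollary. By equicontinuity and $v_{N+1}/v_N\to1$, this set is unchanged if we take $s=v_N^2$ and replace $st$ by $v_{n_N(t)}^2$. Theorem~\ref{thm:asip} transfers it to the sums $S_n$.\qed

\end{document}
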